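\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

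\begin{document}

\title[Noncongruence subgroups and Galois representations]{Noncongruence subgroups, Galois representations and singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F80, 11G32, 11G15}

\begin{abstract}
We show that a subgroup of finite index in the modular group can be recovered from Scholl's Galois representations. Fix an even weight, and suppose that the representations attached to two subgroups, with $\Gamma_0(N)$-level structure added, have the same character for every $N$. We prove that the two permutation characters then agree on a congruence subgroup. Over that congruence subgroup the representations of all even weights are therefore identified by a single algebraic correspondence. Subgroups of index $n\ge6$ with monodromy $A_n$ or $S_n$ are determined up to conjugacy, and for these the $L$-functions of the curves $X_{\Gamma\cap\Gamma_0(N)}$ form a complete invariant of the Galois orbit of the dessin d'enfant. The proof rests on a rigidity theorem for the Galois action on points lying above singular moduli.
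\end{abstract}

\maketitle

\section{Introduction}

Atkin and Swinnerton-Dyer \cite{ASD} found that the Fourier coefficients of cusp forms on a noncongruence subgroup $\Gamma$ of the modular group obey $p$-adic recurrences. Scholl \cite{S85} explained this by attaching to the cusp forms of each weight a compatible family of $\ell$-adic Galois representations, whose Frobenius polynomials give the recurrences. Kazalicki and Scholl \cite{KS} extended the congruences to forms with poles at the cusps.

For congruence subgroups, Hecke theory describes completely how the representations depend on the group. For noncongruence subgroups there is no such description, and the literature consists largely of the study of particular families; see \cite{ALL,LLY,S04}. These examples show that unrelated groups can give the same representation. Thus a form of weight $4$ on a noncongruence subgroup of index $9$ has the representation of a newform of level $14$ \cite{S88}, and the weight $3$ forms on the Fermat quotients of \cite{KS} give Gr\"ossencharacters. In weight greater than $2$ it is not known in general that such coincidences come from algebraic correspondences.

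In this paper we prove that a coincidence which persists for $\Gamma\cap\Gamma_0(N)$, for every $N$, has a group-theoretic cause. The simplest case is that of a subgroup $\Gamma\subset\PSL_2(\Z)$ of index $n\ge6$ whose monodromy group is $A_n$ or $S_n$. Its modular curve $X_\Gamma$, with its map to the $j$-line, has a canonical model over its field of moduli. We show that the Dirichlet series
\[
L\bigl(H^1(X_{\Gamma\cap\Gamma_0(N)}),s\bigr),\qquad N=1,2,3,\dots
\]
determine the covering $X_\Gamma\to\PP^1$, among coverings of this kind, up to Galois conjugacy. The same is true with any even weight in place of $2$. For arbitrary subgroups, what is determined is the restriction of the permutation character to a sufficiently small congruence subgroup (Theorem \ref{thm:main}). This may be regarded as an isogeny theorem, in every even weight, for the tower as a whole. Examples are given in \S\ref{sec:ex}. We need all levels $N$, and we leave open whether $\Gamma$ is determined by $N=1$ and varying weight.

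The trace formula does not recover the action of Frobenius on an individual fibre of $X_\Gamma\to\PP^1$. It gives only sums over all the elliptic curves with a given endomorphism ring (\S\ref{sec:trace}). In the second part of the paper we show that no information is lost in these sums. In \S\S\ref{sec:kernel}--\ref{sec:ss} we find a prime $p$ at which the supersingular points realise every conjugacy class of the noncongruence part of the monodromy group. In \S\ref{sec:sing} we reduce modulo $p$ the CM points of conductor $r^n$, for an auxiliary prime $r$. Cancellation in the sums would make two periodic functions on the tree of $\SL_2(\Q_r)$ agree on infinitely many spheres, each up to a rotation. The Skolem--Mahler--Lech theorem then makes them agree everywhere, and this is seen to be impossible.

Several earlier ideas enter. That equal permutation characters give equal zeta functions, equal spectra and isogenous Jacobians is due to Gassmann \cite{Ga}, Sunada \cite{Su} and Prasad--Rajan \cite{PRj}. Our theorem is a converse for the modular tower. The nearest converses known to us use twists by abelian characters, for global fields \cite{CSLMS} and for curves over finite fields \cite{BV}. Ihara \cite{Ih} showed that supersingular Frobenius elements normally generate the relevant fundamental groups. The independence of the Hecke translates of a noncongruence subgroup goes back to Serre and Thompson \cite{Th}, and is central in \cite{CDT}. The use of the tree and of commensurability to compare reductions of CM points is due to Vatsal \cite{Va} and Cornut \cite{Co}. They appeal to Ratner's theorem at the point where we use linear recurrences.

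\section{Summary of results}\label{sec:summary}

Number fields are subfields of $\Qbar\subset\C$, and $G_K=\Gal(\Qbar/K)$. Let $\Omega$ be a finite set with an action of $\PSL_2(\Z)$, for example $\PSL_2(\Z)/\Gamma$. It defines a covering
\[
X_\Omega=\PSL_2(\Z)\backslash(\HH^*\times\Omega)\longrightarrow\PP^1
\]
of the $j$-line, unramified over $U=\PP^1-\{0,1728,\infty\}$. A \emph{model} over $K$ is a smooth projective $K$-curve, not necessarily connected, with a finite morphism to $\PP^1_K$ which induces this covering. Let $X_\Omega(N)$ be the normalisation of $X_\Omega\times_{\PP^1}X_0(N)$. When $\Omega=\PSL_2(\Z)/\Gamma$, its geometric components are the modular curves of the groups $\gamma\Gamma\gamma^{-1}\cap\Gamma_0(N)$.

Fix a prime $\ell$ and an elliptic curve $\mathcal E$ over $U_{\Z[1/6]}$ with invariant $j$. We have the following lisse $\Q_\ell$-sheaves on $U_K$:
\begin{itemize}
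\item $\cH$, the relative $H^1$ of $\mathcal E$;
\item $\cP_N$, the permutation sheaf on the cyclic subgroups of order $N$ of $\mathcal E$;
\item $\cF_\Omega$, the permutation sheaf on the fibres of $X_\Omega$.
\end{itemize}
For even $k\ge2$, Scholl's representation of $G_K$ attached to the weight $k$ cusp forms on $X_\Omega(N)$ is
\[
W_k(\Omega,N)=H^1\bigl(\PP^1_{\Qbar},\,i_*(\cF_\Omega\otimes\cP_N\otimes\Sym^{k-2}\cH)\bigr),
\]
where $i\colon U\to\PP^1$ is the inclusion. In particular $W_2(\Omega,N)=H^1(X_\Omega(N)_{\Qbar},\Q_\ell)$.

\begin{defn}
We say that $\Omega_1$ and $\Omega_2$ are \emph{Gassmann equivalent in level $M$} if every element of $\Gamma(M)$ has as many fixed points in $\Omega_1$ as in $\Omega_2$.
\end{defn}

Let $\Omega_1$, $\Omega_2$ have models over $K$. For an imaginary quadratic order $\cO$, write $J(\cO)\subset\Qbar$ for the set of its singular moduli and $H_\cO$ for its ring class field. We assume that $\cO\otimes\Q\ne\Q(i),\Q(\sqrt{-3})$. For $\sigma\in G_{KH_\cO}$ put
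\[
a_\cO(\sigma)=\sum_{j\in J(\cO)}\bigl(\#(X_{\Omega_1,j})^\sigma-\#(X_{\Omega_2,j})^\sigma\bigr),
\]
where $X_{\Omega,j}$ is the geometric fibre above $j$. In \S\ref{sec:trace} and \S\ref{sec:sing} respectively we prove the following two statements.

\begin{prop}\label{prop:trace}
Let $k\ge2$ be even. If $W_k(\Omega_1,N)$ and $W_k(\Omega_2,N)$ have the same character for every $N\ge1$, then $a_\cO=0$ for every $\cO$.
\end{prop}

\begin{thm}\label{thm:sing}
Suppose that $\Omega_1$ and $\Omega_2$ are not Gassmann equivalent in any level. Then there are an imaginary quadratic field $F$ and a prime $r$ such that $a_\cO\neq0$ for $\c O=\Z+r^n\cO_F$, for all large $n$.
\end{thm}

From these we obtain our main result.

\begin{thm}\label{thm:main}
(i) Let $k\ge2$ be even. Suppose that for every $N\ge1$ the representations $W_k(\Omega_1,N)$ and $W_k(\Omega_2,N)$ of $G_K$ have the same character. Then $\Omega_1$ and $\Omega_2$ are Gassmann equivalent in some level $M$.

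(ii) Conversely, suppose that $\Omega_1$ and $\Omega_2$ are Gassmann equivalent in level $M$, and put $\Omega_i'=\Omega_i\times\SL_2(\Z/M)/\{\pm1\}$. Then over some number field there is a correspondence between $X_{\Omega_1'}$ and $X_{\Omega_2'}$ which induces isomorphisms $W_k(\Omega_1',N)\simeq W_k(\Omega_2',N)$ for all even $k$, all $N$ and all $\ell$.
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{prop:trace} and Theorem \ref{thm:sing}. In (ii) the two permutation characters vanish outside $\pm\Gamma(M)$ and agree on it, so $\Q[\Omega_1']\simeq\Q[\Omega_2']$. An isomorphism is a rational combination of orbits in $\Omega_1'\times\Omega_2'$, that is, of components of $X_{\Omega_1'}\times_{\PP^1}X_{\Omega_2'}$. Over a field of definition of these components it induces $\cF_{\Omega_1'}\simeq\cF_{\Omega_2'}$.
\end{proof}

By \cite{Su}, the two hyperbolic surfaces in (ii) are also isospectral. So equality of the Galois representations in one holomorphic weight forces equality of the spectra of Maass forms over $\Gamma(M)$.

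\section{First examples}\label{sec:ex}

For the groups of the introduction the auxiliary level $M$ can be removed.

\begin{cor}\label{cor:conj}
Let $\Gamma_1\subset\PSL_2(\Z)$ have index $n\ge6$ and monodromy group $A_n$ or $S_n$, and let $\Gamma_2$ be any subgroup of finite index. If their coset spaces satisfy the hypothesis of Theorem \ref{thm:main}(i), then $\Gamma_1$ and $\Gamma_2$ are conjugate.
\end{cor}

\begin{proof}
The coset spaces are Gassmann equivalent in a level $M$, which we may take to be even. In particular $\Gamma_2$ has index $n$. Let $\rho_1,\rho_2$ be the two homomorphisms to $S_n$. The composition factors of $\SL_2(\Z/M)$ are cyclic or of the form $\PSL_2(\F_p)$, and the quadratic character of $\PSL_2(\Z)$ is trivial on $\Gamma(2)$. Hence $\rho_1(\Gamma(M))=A_n$.

The restrictions of $\rho_1$ and $\rho_2$ to $\Gamma(M)$ have the same kernel. They therefore differ by an automorphism of $A_n$, and this automorphism preserves numbers of fixed points. It carries $3$-cycles to $3$-cycles, so it comes from $S_n$. We may thus assume that $\rho_1=\rho_2$ on $\Gamma(M)$. For any $\gamma$, the elements $\rho_1(\gamma)$ and $\rho_2(\gamma)$ then induce the same automorphism of $A_n$, and so are equal.
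\end{proof}

This applies, for instance, to the group of index $7$ with cusp widths $4$ and $3$ studied in \cite{ASD}, since its monodromy group is primitive and contains a $3$-cycle.

A covering of degree $n\geq 6$ with monodromy $A_n$ or $S_n$ has no automorphisms. It therefore has a canonical model over its field of moduli, and we form $L$-functions over that field.

\begin{cor}
Let $\Gamma_1,\Gamma_2$ have index at least $6$ and alternating or symmetric monodromy. The coverings $X_{\Gamma_1}\to\PP^1$ and $X_{\Gamma_2}\to\PP^1$ are conjugate under $G_\Q$ if and only if
\[
L\bigl(H^1(X_{\Gamma_1\cap\Gamma_0(N)}),s\bigr)=L\bigl(H^1(X_{\Gamma_2\cap\Gamma_0(N)}),s\bigr)\quad\text{for all $N\ge1$.}
\]
\end{cor}

\begin{proof}
Conjugate coverings are isomorphic as $\Q$-schemes, which gives one direction. For the other, note that $X_{\Gamma_i}$, viewed over $\Q$, is a model of the disjoint union $\Omega_i$ of the coset spaces of its conjugates. Every congruence subgroup is transitive on each of these coset spaces, so the $L$-functions are those of the $W_2(\Omega_i,N)$. By the Chebotarev theorem and Theorem \ref{thm:main}(i), $\C[\Omega_1]\simeq\C[\Omega_2]$ as $\Gamma(M)$-modules for some $M$. Each coset space contributes the trivial representation and one other irreducible representation. Hence $\Gamma_1$ is Gassmann equivalent in level $M$ to a Galois conjugate of $\Gamma_2$, and the proof of Corollary \ref{cor:conj} applies.
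\end{proof}

Next consider the Fermat group $\Phi(n)$ for a prime $n\ge5$. Put $V=\Gamma(2)/\pm\Phi(n)\simeq\F_n^2$. For a line $L\subset V$ let $\Gamma_L$ be its inverse image. These groups give the degree $n$ quotients of the Fermat curve, among them the curves of genus zero treated in \cite{KS}. The congruence completion of $\Gamma(2)$ has no quotient of order $n$, so $\Gamma(M)$ maps onto $V$ for every even $M$. The permutation representation of $\Gamma_L$ restricts on $\Gamma(M)$ to $\bigoplus_s\Q[V/sL]$, with $s$ running over $\SL_2(\F_2)$. The theorem therefore distinguishes any two of the $\Gamma_L$ which are not conjugate in $\PSL_2(\Z)$.

In general one cannot hope for conjugacy. The group $A_{27}$ is a quotient of $\PSL_2(\Z)$ \cite{Mi}, and it contains both groups of order $27$ and exponent $3$ in their regular representations. Their nontrivial elements all lie in one conjugacy class. So their inverse images are Gassmann equivalent in level $1$, and Theorem \ref{thm:main}(ii) applies to them, but they are not conjugate.

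\section{Review of complex multiplication}\label{sec:cm}

Proposition \ref{prop:trace} does not depend on this section. In proving Theorem \ref{thm:sing} we are free to enlarge $K$, and we begin by doing so.

Let $\rho$ be the action of $\SL_2(\Z)$ on $\Omega_1\sqcup\Omega_2$. Choose $M\ge3$ so that
\[
Q=\rho(\Gamma(M))
\]
is as small as possible. Let $Y=Y(M)$ be the curve over $\Z[1/M]$ which classifies pairs $(E,\alpha)$, where $\alpha\colon\Z/M\times\mu_M\to E[M]$ is an isomorphism of determinant one. Then $Z=(\Gamma(M)\cap\ker\rho)\backslash\HH$ is a $Q$-torsor over $Y_\C$. The finite group
\[
\widetilde Q=\SL_2(\Z)/(\Gamma(M)\cap\ker\rho)
\]
acts on $Z$, compatibly with the action of $\widetilde Q/Q=\SL_2(\Z/M)$ on $Y_\C$. We take $K$ so large that:
\begin{itemize}
\item $K$ is Galois over $\Q$ and contains $\mu_M$;
\item $Z\to Y$ and the action of $\widetilde Q$ are defined over $K$;
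\item above $U$, the pullback of $X_{\Omega_i}$ to $Y_K$ is $Q\backslash(Z\times\Omega_i)$.
\end{itemize}
Choose a multiple $S$ of $6M\operatorname{disc}(K)$ such that the torsor and the action extend over $\cO_K[1/S]$.

Let $\chi$ be the difference of the permutation characters of $\Omega_1$ and $\Omega_2$, restricted to $Q$. It is invariant under conjugation by $\widetilde Q$. The hypothesis of Theorem \ref{thm:sing} says that $\chi\neq0$.

For $z\in Y(\Qbar)$, the action on the fibre $Z_z$ gives a homomorphism $\varphi_z$ from the stabiliser of $z$ in $G_K$ to $Q$, well defined up to conjugacy. Writing $\sim$ for conjugacy in $Q$, we have
\begin{equation}\label{eq:transport}
\varphi_{\tau z}(\tau\sigma\tau^{-1})\sim\varphi_z(\sigma),\qquad
\varphi_{\gamma z}(\sigma)\sim\gamma\varphi_z(\sigma)\gamma^{-1}
\qquad(\tau\in G_K,\ \gamma\in\widetilde Q).
\end{equation}

Let $F\subset\Qbar$ be imaginary quadratic, and let $\CM_F\subset Y(\Qbar)$ be the set of points $z=(E,\alpha)$ with $\End^0E\simeq F$. The isomorphism is always normalised by the action on the tangent space. Let $\Lambda=\prod_rT_rE$. For a finite idele $s$ of $F$, let $s\cdot z$ be the curve quasi-isogenous to $E$ with Tate module $s\Lambda$, with the level structure $s\circ\alpha$. The main theorem of complex multiplication \cite[Theorem 5.4]{Sh} states that if $\sigma\in G_{KF}$ restricts on $F^{\ab}$ to the Artin symbol of $s$, then $\sigma z=s^{-1}\cdot z$ for all $z\in\CM_F$. In particular $G_{KF}$ acts on $\CM_F$ through an abelian quotient.

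\begin{lem}\label{lem:cm}
Suppose that $F\not\subset K$.

(i) Let $s$ be a finite idele of norm $1$, or an element of $(\cO_F\otimes\Z_r)^\times$ with $r\nmid S$. Then some element of $G_{KF}$ acts on $\CM_F$ as $z\mapsto s\cdot z$.

(ii) If $\sigma\in G_K$ is nontrivial on $F$, then $\sigma^2$ fixes every point of $\CM_F$.
\end{lem}

\begin{proof}
(i) We need the Artin symbol of $s$ to be trivial on $KF\cap F^{\ab}$. Since $\Gal(KF/\Q)=\Gal(K/\Q)\times\Gal(F/\Q)$, that field is abelian over $\Q$, which settles the first case. It is unramified over $F$ above $r$, which settles the second.

(ii) On $F^{\ab}$, the element $\sigma^2$ is the transfer of $\sigma$. It is therefore the Artin symbol of the element $s\in\widehat\Z^\times$ which gives the action of $\sigma$ on $\Q^{\ab}$. As $\mu_M\subset K$ we have $s\equiv1\pmod M$, and so $s\cdot z=z$.
\end{proof}

\section{Traces of Frobenius}\label{sec:trace}

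In this section we prove Proposition \ref{prop:trace}, and we assume its hypothesis. Let $F\neq\Q(i),\Q(\sqrt{-3})$ be imaginary quadratic. Let $\mathfrak q$ be a prime of $K$ with residue field $\F_q$, where $q$ is a prime number split in $F$. We suppose that $q\nmid 6\ell$, and that both coverings extend to \'etale coverings of $U$ at $\mathfrak q$. For $j\in U(\F_q)$, let $t(j)$ be the difference between the numbers of $\F_q$-points of $X_{\Omega_1}$ and of $X_{\Omega_2}$ above $j$.

\begin{lem}\label{lem:finite}
For every order $\cO\subset F$,
\[
\sum_{j\in U(\F_q),\ \End(\mathcal E_j)\simeq\cO}t(j)=0.
\]
\end{lem}

\begin{proof}
We may assume that the sum is not empty. Then there is $\pi\in\cO_F$ of norm $q$, and the Frobenius of each $\mathcal E_j$ with $\End^0\mathcal E_j\simeq F$ is one of $\pm\pi,\pm\bar\pi$. Put $b=[\cO_F:\Z[\pi]]$. For $d\mid b$ let $\cO_d$ be the order containing $\Z[\pi]$ with index $d$, and let $t_d$ be the corresponding sum.

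Let $N$ be prime to $q$. Our sheaves are tame along $0,1728,\infty$, so their cohomology commutes with specialisation at $\mathfrak q$ \cite[XIII, 2.1.11]{SGA7}. Subtracting the Lefschetz formulae for $\Omega_1$ and $\Omega_2$, we obtain
\begin{equation}\label{eq:lef}
\sum_{x\in\PP^1(\F_q)}L_x(N)=e(N).
\end{equation}
Here $L_x(N)$ is the difference of the local terms at $x$, and $e(N)$ comes from $H^0$ and $H^2$. If $k>2$ then $e(N)=0$. If $k=2$ then $e(N)$ depends only on the action of Frobenius on the components of the curves $X_{\Omega_i}(N)$. For all large primes $l\nmid N$, the group $\Gamma(N)\cap\ker\rho$ maps onto the simple group $\PSL_2(\F_l)$, where $\rho$ is the action on $\Omega_1\sqcup\Omega_2$. For such $l$ we therefore have $e(Nl)=e(N)$.

For an element $g$ of the decomposition group at $x$, let $\nu(g,N)$ be the number of $g$-stable cyclic subgroups of order $N$ of $\mathcal E$. This is a multiplicative function of $N$. In computing inertia invariants we may replace $\Sym^{k-2}\cH$ by its largest subspace on which inertia acts through a finite quotient. Averaging over inertia then gives
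\[
L_x(N)=\int w_x(g)\,\nu(g,N)\,dg,
\]
where $g$ runs over the lifts of Frobenius and $w_x$ does not depend on $N$.

At $x=\infty$ the characteristic polynomial of $g$ on the Tate module is $(T\mp1)(T\mp q)$, by the theory of the Tate curve. At any other $x$ it is the Frobenius polynomial of an elliptic curve over $\F_q$ with invariant $x$; for $x=0,1728$ see \cite[\S2]{ST}. Call $x$ \emph{special} if $x\in U(\F_q)$ and $\End^0\mathcal E_x\simeq F$. Only finitely many polynomials $P_1,\dots,P_m$ occur at the points which are not special. Each is separable, and none has splitting field $F$.

Choose distinct large primes $l_0,\dots,l_m$, prime to $qb$ and inert in $F$, such that $P_i$ has two distinct roots modulo $l_i$ for $1\le i\le m$. Write $[l]$ for the operator $f(N)\mapsto f(Nl)$. Apply
\[
(1-[l_0])\prod_{i=1}^m(2-[l_i])
\]
to \eqref{eq:lef}, and evaluate at an integer $N$ all of whose prime factors divide $b$. The first factor kills $e$. The factor $2-[l_i]$ kills $\nu(g,\cdot)$ whenever $g$ has polynomial $P_i$. At a special point $\nu(g,l_i)=0$ for all $i$, so the local term is multiplied by $2^m$. Since $k$ is even we get
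\[
\frac{\pi^{k-1}-\bar\pi^{k-1}}{\pi-\bar\pi}\sum_{d\mid b}t_d\,\nu_d(N)=0,
\]
where $\nu_d(N)$ is the number of $\pi$-stable cyclic subgroups of order $N$ in $\cO_d/N\cO_d$. The first factor is nonzero, as $\pi$ and $\bar\pi$ generate different ideals.

It remains to see that the functions $\nu_d$ are linearly independent. For a prime $r\mid b$, the number $\nu_d(r^n)$ depends on $d$ only through $i=\ord_rd$. It equals $\#\PP^1(\Z/r^n)$ exactly when $\pi$ is a scalar modulo $r^n$, that is, when $n\le i$. The differences $\#\PP^1(\Z/r^n)-\nu_d(r^n)$ thus form a triangular system. As $\nu_d(1)=1$, the sequences $(\nu_d(r^n))_{n\ge0}$ for $0\le i\le\ord_rb$ are independent. The $\nu_d$ are the tensor products of these sequences over $r\mid b$, and so are independent too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
By the Chebotarev theorem it is enough to take for $\sigma$ a Frobenius element at a prime of $KH_\cO$ of degree one and large norm $q$. Then $q$ splits in $F=\cO\otimes\Q$. By Deuring's theorems \cite[Ch.~13, \S\S4--5]{La}, reduction maps $J(\cO)$ bijectively onto the set of invariants in $\overline\F_q$ with endomorphism ring $\cO$. These lie in $U(\F_q)$, and $a_\cO(\sigma)$ is the sum in Lemma \ref{lem:finite}.
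\end{proof}

\section{The congruence kernel}\label{sec:kernel}

Let $G=\SL_2(\Q)$, and let $\widehat G$ be its completion with respect to the subgroups of finite index in $\SL_2(\Z)$. There is an exact sequence \cite{Se}
\[
1\longrightarrow C\longrightarrow\widehat G\longrightarrow\SL_2(\A_f)\longrightarrow1.
\]
The profinite group $C$ is the intersection of the closures of the groups $\Gamma(N)$. Hence the continuous extension of $\rho$ satisfies $\rho(C)=Q$.

We shall use Moore's theorem \cite{Mo,PR}: a topological central extension of $\SL_2(\A_f)$ by the circle group which splits over $G$ is trivial.

\begin{lem}\label{lem:moore}
No proper open normal subgroup of $C$ is normalised by $G$.
\end{lem}

\begin{proof}
Such a subgroup $R$ would be normal in $\widehat G$. Since $G$ has no proper subgroup of finite index, it acts trivially on $C/R$. So $\widehat G/R$ is a central extension of $\SL_2(\A_f)$ which splits over $G$. By Moore's theorem every character of $C/R$ extends to a continuous character of $\widehat G/R$. But $G$ is perfect and dense, so all these characters are trivial.
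\end{proof}

Let $A\subset G$ be the group of matrices $\operatorname{diag}(m,m^{-1})$ with $m\in\Q_{>0}$.

\begin{lem}\label{lem:mix}
If $R$ is an open normal subgroup of $C$, then $R\cdot a^{-1}Ra=C$ for some $a\in A$.
\end{lem}

\begin{proof}
The group $\SL_2(\A_f)$ acts, with open stabilisers, on the set of maximal proper open normal subgroups of $C$. Suppose that one of these has a finite $A$-orbit. Then its stabiliser contains $\operatorname{diag}(m^e,m^{-e})$ for some $e\ge1$ and all $m$. It also contains an open subgroup of each of the two adelic unipotent triangular groups, and hence, by conjugation, the whole of each. So it contains $G$, contrary to Lemma \ref{lem:moore}.

Thus all $A$-orbits are infinite. By Neumann's separation lemma \cite{Ne}, a group acting without finite orbits can move any finite set off itself. Apply this to the finite set of maximal open normal subgroups containing $R$. We obtain $a$ such that none of them contains $a^{-1}Ra$, as required.
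\end{proof}

\begin{prop}\label{prop:cube}
Let $n\ge0$, and let $\mathcal I$ be the set of subsets of $\{0,\dots,n\}$. There are $a_0,\dots,a_n\in A$ such that, with $a_I=\prod_{i\in I}a_i$, the homomorphism
\[
\Gamma(N)\longrightarrow Q^{\mathcal I},\qquad\gamma\longmapsto\bigl(\rho(a_I\gamma a_I^{-1})\bigr)_I
\]
is surjective for every $N$ such that $a_I\Gamma(N)a_I^{-1}\subset\Gamma(M)$ for all $I$.
\end{prop}

\begin{proof}
Let $\theta\colon C\to P$ be a continuous surjection onto a finite group, and apply Lemma \ref{lem:mix} to its kernel. Then $c\mapsto(\theta(c),\theta(aca^{-1}))$ maps $C$ onto $P\times P$. Starting from $\rho$ and doing this $n+1$ times, we get a surjection $C\to Q^{\mathcal I}$. The closure of $\Gamma(N)$ contains $C$, and the result follows.
\end{proof}

\section{Supersingular points}\label{sec:ss}

Let $p\nmid S$ split completely in $K$, and fix a place of $\Qbar$ above $p$. Write $\Sigma\subset Y(\overline\F_p)$ for the set of supersingular points. Every supersingular curve has a model over $\F_{p^2}$ with Frobenius endomorphism $p$. As $p\equiv1\pmod M$, it follows that $\Sigma\subset Y(\F_{p^2})$. For $s\in\Sigma$, let $\Phi(s)$ be the conjugacy class in $Q$ given by the action of the Frobenius of $\F_{p^2}$ on $Z_s$.

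Let $\sigma_p\in G_K$ be a Frobenius element at the chosen place, and suppose that $p$ is inert in $F$. Then each $z\in\CM_F$ has a reduction $\bar z\in\Sigma$. By Lemma \ref{lem:cm}(ii), $\sigma_p^2$ fixes $z$, and
\begin{equation}\label{eq:red}
\varphi_z(\sigma_p^2)\in\Phi(\bar z).
\end{equation}

\begin{prop}\label{prop:ss}
The prime $p$ and the place above it can be chosen so that every conjugacy class of $Q$ is of the form $\Phi(s)$.
\end{prop}

\begin{proof}
We first construct a CM point at whose conjugates the torsor has independent Galois actions, and then use the Chebotarev theorem.

Choose $m$ with $2^m\ge\#Q$. Let $\mathcal J$ be the set of subsets of $\{0,\dots,m\}$, and choose $n$ with $2^{n-m}\ge\#Q^{\mathcal J}$. We can then find $(g_I)\in Q^{\mathcal I}$ such that the tuples $(g_{J\cup J'})_{J\in\mathcal J}$ exhaust $Q^{\mathcal J}$ as $J'$ runs over the subsets of $\{m+1,\dots,n\}$. Take $a_I=\operatorname{diag}(m_I,m_I^{-1})$ as in Proposition \ref{prop:cube}. Let $N$ be a multiple of $S$ such that $Nm_I^{\pm2}\in M\Z$ for all $I$.

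Over $K'=K(\mu_{4N^2})$ we regard level structures as bases with a fixed Weil pairing. The map $\tau\mapsto m_I^2\tau$ induces a morphism $f_I\colon Y(N)\to Y$ over $K'$, with the following modular description. Lift the given basis of $E[N]$ to a basis $(e_1,e_2)$ of $\prod_{r\mid N}T_rE$. Then pass to the quasi-isogenous curve whose Tate module has basis $(m_Ie_1,m_I^{-1}e_2)$ at the primes dividing $N$, and is unchanged at the others.

The fibre product over $Y(2N)$ of $Y(4N^2)$ and the torsors $f_I^*Z$ is a Galois covering with group $Q^{\mathcal I}\times\Gamma(2N)/\Gamma(4N^2)$. By Proposition \ref{prop:cube} it is geometrically connected. Take a large prime $q$ which splits completely in $K'$, and a place of $\Qbar$ above it. By the Weil bound, every conjugacy class of this group is the Frobenius class of a point of $Y(2N)(\F_q)$. So there is such a point $x$, with elliptic curve $E_x$, for which:
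\begin{itemize}
\item the Frobenius class of $Z$ at $f_I(x)$ is that of $g_I$, for every $I$;
\item the Frobenius $\pi$ of $E_x$ acts on $E_x[4N^2]$ as $\operatorname{diag}(1+2N,1-2N)$, in a basis lifting the level structure.
\end{itemize}
The trace of $\pi$ is nonzero, so $E_x$ is ordinary. Put $\cO=\End E_x$ and $F=\cO\otimes\Q$. The element $(\pi-1+2N)/4N$ lies in $\cO$, and acts on $E_x[N]$ as $\operatorname{diag}(1,0)$. Hence $\cO\otimes\Z_r\simeq\Z_r\times\Z_r$ for $r\mid N$, and we may take $e_1,e_2$ to be eigenvectors for $\cO$. In particular the discriminant of $\cO$ is prime to that of $K$. So $K\cap H_\cO$ is unramified everywhere, and
\begin{equation}\label{eq:disj}
K\cap H_\cO=\Q.
\end{equation}

Let $\tilde x\in Y(2N)(\Z_q)$ be the canonical lift of $x$. It is an algebraic point, and we put $z_I=f_I(\tilde x)\in\CM_F$. Let $t_I$ be the idele of $F$ which acts on $(e_1,e_2)$ as $a_I$ and is $1$ away from $N$. It has norm $1$, and $z_I=t_I\cdot z_\emptyset$. By Lemma \ref{lem:cm}(i), $t_I$ acts on $\CM_F$ as some $\tau_I\in G_{KF}$. Since the action is abelian, all the $z_I$ have the same stabiliser $H$ in $G_{KF}$, and $H$ is normal.

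A Frobenius element $\sigma_q$ lies in $H$, and $\varphi_{z_I}(\sigma_q)\sim g_I$. By \eqref{eq:transport}, the homomorphism
\begin{equation}\label{eq:onto}
(\varphi_{z_J})_{J\in\mathcal J}\colon H\longrightarrow Q^{\mathcal J}
\end{equation}
sends $\tau_{J'}^{-1}\sigma_q\tau_{J'}$ to a conjugate of $(g_{J\cup J'})_J$. Its image therefore meets every conjugacy class, and so \eqref{eq:onto} is surjective.

Write $J^*$ for the complement of $J$ in $\{0,\dots,m\}$. The group $\Gal(H_\cO/F)$ is transitive on $J(\cO)$. By \eqref{eq:disj} there is thus $c\in G_K$, nontrivial on $F$, with $c\,j(z_{\emptyset^*})=j(z_\emptyset)$. Conjugation by $c$ inverts $\Gal(H_\cO/F)$, so $c\,j(z_{J^*})=j(z_J)$ for every $J\in\mathcal J$. In other words, $c^{-1}z_J$ is a translate of $z_{J^*}$ under $\SL_2(\Z/M)$.

Now let $h\in H$ satisfy $\varphi_{z_J}(h)=1$ whenever $0\in J$, and put $\sigma=hc$. Suppose that $0\notin J$. Then $h$ acts trivially on the fibre above $z_{J^*}$, hence on the fibre above $c^{-1}z_J$. So $chc^{-1}$ acts trivially on the fibre above $z_J$. By Lemma \ref{lem:cm}(ii), $c^2$ fixes $z_J$. From $\sigma^2=h\,(chc^{-1})\,c^2$ we get
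\[
\varphi_{z_J}(\sigma^2)=\varphi_{z_J}(h)\,\varphi_{z_J}(c^2)\qquad(0\notin J).
\]
There are $2^m\ge\#Q$ such $J$, and \eqref{eq:onto} is surjective. So we can choose $h$ such that these elements exhaust $Q$.

Finally, choose $p\nmid S$ and a place above it such that $\sigma_p$ agrees with $\sigma$ on a finite Galois extension of $\Q$ which contains $KF$ and the fields of definition of the points of $Z$ above the $z_J$. Then $p$ splits completely in $K$ and is inert in $F$, and \eqref{eq:red} gives the result.
\end{proof}

\section{Singular moduli and the tree}\label{sec:sing}

We now prove Theorem \ref{thm:sing}, so we assume that $\chi\ne0$. If $\chi$ is constant then $a_\cO(1)\ne0$ for every $\cO$. Otherwise write $\chi=\sum_\psi n_\psi\psi$ in terms of irreducible characters. After interchanging $\Omega_1$ and $\Omega_2$ if necessary, we may fix a nontrivial $\psi$ with $n_\psi>0$.

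Fix $p$ as in Proposition \ref{prop:ss}. For a character $\psi'$ of $Q$, let $\delta_{\psi'}=\psi'\circ\Phi$, a function on $\Sigma$. The function $\delta_\psi$ is not constant.

\subsection*{Choice of $F$ and $r$}
Let $\mathcal A$ be the Jacobian of the compactification of $Y\times_{\PP^1}Y_0(p)$. Choose an imaginary quadratic field $F\not\subset K(\mathcal A[3],\mu_{12M})$ in which all primes dividing $Mp$ are inert. Then choose a prime $r\nmid Sp$ which is inert in $F$ and splits completely in $\Q(\mathcal A[3],\mu_{3M})$.

As $r\equiv1\pmod M$, level structures can be transported along quasi-isogenies of $r$-power degree, and multiplication by $r$ does not change them. Let $T$ be the Hecke operator at $r$ on functions on $\Sigma$. It is self-adjoint.

\begin{lem}\label{lem:roots}
No quotient of two distinct roots of $\det(X^2-TX+r)$ is a root of unity. The roots which come from functions of sum zero have absolute value $\sqrt r$.
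\end{lem}

\begin{proof}
The constant functions give the roots $1$ and $r$. The group of divisors of degree zero on $\Sigma$ is the character group of the toric part of $\mathcal A$ modulo $p$, compatibly with $T$; see \cite{DR} and \cite[\S3]{Ri}. By the Eichler--Shimura relation, the other roots are therefore of the form $\lambda$ or $r/\lambda$, where $\lambda$ is an eigenvalue of the Frobenius at $r$ on $T_3\mathcal A$. This gives the absolute values. By the choice of $r$, all the roots are congruent to $1$ modulo $3$ in $\overline\Z_3$. The only root of unity with that property is $1$.
\end{proof}

Let $W\subset\CM_F$ be the finite set of points $w=(E_w,\alpha_w)$ with $\End E_w=\cO_F$. Let $\cT_w$ be the tree of homothety classes of lattices in $V_rE_w$. Its root is the class $o$ of $T_rE_w$, and $\cT_{w,n}$ denotes the sphere of radius $n$. A vertex $v$ gives a point $z_{w,v}\in\CM_F$.

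If $v\in\cT_{w,n}$ then $z_{w,v}$ has endomorphism ring $\cO_n=\Z+r^n\cO_F$, and every point with this ring is obtained in this way. As $r$ is inert, $(\cO_F\otimes\Z_r)^\times$ is transitive on each sphere. By Lemma \ref{lem:cm}(i), for each $s$ in this group there is $\tau\in G_{KF}$ with
\begin{equation}\label{eq:rot}
\tau z_{w,v}=z_{w,sv}\quad\text{for all $w$ and $v$.}
\end{equation}

Let $f$ be a function on $\Sigma$, and let $v\in\cT_{w,c}$. For $n\ge c$ put
\[
A_n(f,v)=\sum_{v'}f(\bar z_{w,v'}),
\]
where $v'$ runs over the vertices of $\cT_{w,n}$ whose path to $o$ contains $v$. We make one exception, and put $A_0(f,o)=(1+r^{-1})f(\bar w)$. Counting neighbours gives
\begin{equation}\label{eq:rec}
A_{n+1}(f,v)=A_n(Tf,v)-rA_{n-1}(f,v)\qquad(n>c).
\end{equation}
Thus $(A_n(f,v))_{n\ge c}$ is a linear recurrence sequence whose characteristic roots are among those of Lemma \ref{lem:roots}.

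If $f$ is the characteristic function of a point, that lemma gives
\[
A_n(f,o)=\frac{(r+1)r^{n-1}}{\#\Sigma}+O(nr^{n/2}).
\]
So for large $n$ every sphere $\cT_{w,n}$ maps onto $\Sigma$.

\subsection*{Comparison of two trees}
Suppose, for a contradiction, that $a_{\cO_n}=0$ for infinitely many $n$. Fix a point $y\in W$.

\begin{lem}\label{lem:match}
There are a point $w\in W$, an irreducible character $\psi'$ with $n_{\psi'}<0$, and an $\cO_F\otimes\Z_r$-linear isomorphism $u\colon T_rE_y\to T_rE_w$, such that
\begin{equation}\label{eq:match}
\delta_\psi(\bar z_{y,v})=\delta_{\psi'}(\bar z_{w,uv})\quad\text{for all $v\in\cT_y$.}
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be the kernel of the action of $G_{KF}$ on $\CM_F$. It contains $\sigma_p^2$. Let $n$ be large, and let $z=z_{w,v}$ with $v\in\cT_{w,n}$. By \eqref{eq:transport}, \eqref{eq:red} and \eqref{eq:rot}, the group $\varphi_z(H)$ meets the class $\Phi(\bar z_{w,v'})$ for every $v'\in\cT_{w,n}$. These are all the classes of $Q$, so $\varphi_z(H)=Q$. Consequently $\psi'\circ\varphi_z$ is an irreducible character of $H$ whenever $\psi'$ is irreducible.

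Suppose also that $a_{\cO_n}=0$. Choose a point $z(j)\in Y(\Qbar)$ above each $j\in J(\cO_n)$, one of them being $z_{y,v}$ for some $v\in\cT_{y,n}$. On $H$ we have
\[
\sum_{j}\sum_{\psi'}n_{\psi'}\,\psi'\circ\varphi_{z(j)}=0.
\]
By the independence of irreducible characters,
\[
\psi\circ\varphi_{z_{y,v}}=\psi'\circ\varphi_{z_{w,v'}}
\]
for some $w$, some $v'\in\cT_{w,n}$, and some $\psi'$ with $n_{\psi'}<0$. Choose an $\cO_F\otimes\Z_r$-linear isomorphism $u_n\colon T_rE_y\to T_rE_w$ with $u_nv=v'$. Conjugate the last identity by the elements $\tau$ of \eqref{eq:rot}, and evaluate at $\sigma_p^2$. This gives
\[
\delta_\psi(\bar z_{y,v})=\delta_{\psi'}(\bar z_{w,u_nv})\quad\text{for all $v\in\cT_{y,n}$.}
\]

Pass to an infinite set of $n$ on which $w$ and $\psi'$ are constant and $u_n$ converges, to $u$ say. Fix $v\in\cT_{y,c}$. For all large $n$ in our set we have $u_nv=uv$, and therefore
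\[
A_n(\delta_\psi,v)-A_n(\delta_{\psi'},uv)=0.
\]
By \eqref{eq:rec} and Lemma \ref{lem:roots}, the left side is a linear recurrence sequence in $n\ge c$ whose roots are nonzero, with no quotient of distinct roots a root of unity. By the Skolem--Mahler--Lech theorem \cite{Le}, such a sequence has finitely many zeros unless it vanishes identically. So it vanishes at $n=c$, and this is \eqref{eq:match}.
\end{proof}

\begin{lem}\label{lem:rigid}
The map $\cT_y\to\cT_w$ given by $u$ is induced by an isomorphism $E_y\to E_w$.
\end{lem}

\begin{proof}
Let $B=\End^0\bar E_y$ and $B'=\End^0\bar E_w$. These quaternion algebras are ramified at $p$ and $\infty$, and they contain $F$. We identify Tate modules prime to $p$ with those of the reductions. We use three standard facts (see \cite{PlR}). For any prime $l\ne p$:
\begin{itemize}
\item the norm one group of a $\Z[1/l]$-order in $B$ is a Zariski dense cocompact lattice in $\SL(V_lE_y)$;
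\item $B^1\cdot\SL(V_lE_y)$ is dense in $B^1(\A_f)$, where $B^1$ is the norm one group;
\item a proper open subgroup of $\SL_2(\Q_l)$ is compact.
\end{itemize}

We first show that $u$ comes from a quasi-isogeny. Let $\Delta\subset B^1$ consist of the elements of $\End(\bar E_y)[1/r]$ which act trivially on $\bar E_y[M]$. Define $\Delta'\subset B'$ in the same way. Let $\Theta\subset\SL(V_rE_y)$ be the closed subgroup preserving the function $v\mapsto\delta_\psi(\bar z_{y,v})$. It contains $\Delta$, and by \eqref{eq:match} it contains $u^{-1}\Delta'u$.

The Lie algebra of $\Theta$ is stable under $\Delta$, so $\Theta$ is discrete or open. If it is open, then it is the whole group, since it is not compact. The function would then be constant on the spheres of even radius. This is impossible, because large spheres map onto $\Sigma$ and $\delta_\psi$ is not constant. So $\Theta$ is discrete, and both lattices have finite index in it.

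A subgroup of finite index in $\Delta$ spans $B$ over $\Q$, and likewise for $\Delta'$. Hence $u^{-1}B'u=B$. Choose an $F$-linear quasi-isogeny $\beta\colon E_y\to E_w$. Then $\beta^{-1}u$ lies in $(F\otimes\Q_r)^\times$ and normalises $B$. By the Skolem--Noether theorem it is a scalar times an element of $B^\times$. That element commutes with $F$, and so lies in $F$. After changing $\beta$, we may therefore assume that $u\in\Q_r^\times\beta$.

It remains to show that, for each prime $l$, the lattices $T_lE_y$ and $\beta^{-1}T_lE_w$ are homothetic. A rational multiple of $\beta$ is then an isomorphism. If $l\mid Mp$ then $l$ is inert in $F$, and any two $\cO_F$-stable lattices are homothetic.

To treat the other primes, let $\A_f^p$ be the ring of finite adeles prime to $p$. For $g\in B^1(\A_f^p)$ define $g\cdot\bar y\in\Sigma$ by moving the Tate module and the level structure, as in \S\ref{sec:cm}. Put
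\[
D(g)=\delta_\psi(g\cdot\bar y),\qquad D'(g)=\delta_{\psi'}(\beta g\beta^{-1}\cdot\bar w).
\]
Both functions are locally constant and left invariant under $B^1$. By \eqref{eq:match} they agree on $\SL(V_rE_y)$, so $D=D'$ by strong approximation. Hence, for $l\nmid Mp$, the function $D$ is right invariant under the stabilisers in $\SL(V_lE_y)$ of both $T_lE_y$ and $\beta^{-1}T_lE_w$. If these lattices were not homothetic, their stabilisers would be distinct maximal compact subgroups, and would generate $\SL(V_lE_y)$. Strong approximation at $l$ would then make $D$ constant. But we have seen that $D$ is not constant on $\SL(V_rE_y)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sing}]
By Lemma \ref{lem:rigid}, the points $y$ and $w$ differ only in their level structures, and there is $\gamma\in\widetilde Q$ such that $z_{w,uv}=\gamma z_{y,v}$ for all $v$. The tree maps onto $\Sigma$, so \eqref{eq:match} says that $\delta_\psi(s)=\delta_{\psi'}(\gamma s)$ for every $s\in\Sigma$. Now $\Phi(\gamma s)=\gamma\Phi(s)\gamma^{-1}$, and every conjugacy class is a value of $\Phi$. Therefore
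\[
\psi(g)=\psi'(\gamma g\gamma^{-1})\quad\text{for all $g\in Q$.}
\]
Since $\chi$ is invariant under $\widetilde Q$, this gives $n_\psi=n_{\psi'}$. But $n_\psi>0>n_{\psi'}$, a contradiction.
\end{proof}

\end{document}
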